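\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathsf{R}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\three}{\mathbf{3}}
\newcommand{\ev}[1]{[\![#1]\!]}
\newcommand{\br}[1]{\langle #1\rangle}

\title[Embeddability into finite relational lattices]{Embeddability into finite relational lattices\\ is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The tables over given sets of attributes and values form a lattice under natural join and inner union, called a relational lattice. Santocanale proved that no algorithm recognizes the finite subdirectly irreducible lattices that embed into a possibly infinite relational lattice.

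We prove that no recursive set separates the finite subdirectly irreducible atomistic lattices that embed into a \emph{finite} relational lattice with \emph{three} attributes from those that violate an \emph{equation} valid in all relational lattices.

It follows that embeddability into a class of relational lattices is undecidable exactly when the members with at least three attributes have unboundedly many rows; that the equational theory of relational lattices has no finite base; and that the quasiequational theory of the finite ones is not recursively enumerable. The construction also shows that it is undecidable whether a finite relation algebra has a finite representation.
\end{abstract}

\maketitle

\section{Introduction}

The natural join of two tables glues together the rows that agree on the shared columns. The inner union keeps only the shared columns and collects the rows of both tables. For a set $A$ of attributes and a set $D$ of values, these operations are the meet and the join of a lattice $\R(D,A)$, called a relational lattice \cite{Tro}.

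Litak, Mikul\'as and Hidders \cite{LMH} showed that the quasiequational theory of these lattices is undecidable when a constant for the empty header is available. Santocanale \cite{San1} removed the constant by proving a stronger theorem: it is undecidable whether a finite subdirectly irreducible atomistic lattice embeds into some relational lattice. His proof goes through products of modal frames \cite{HHK} and rests on the undecidability of representability for finite relation algebras \cite{HH1}, where infinite representations are allowed. It therefore does not settle the case of finite databases. He later proved that the equational theory of relational lattices is decidable, and recorded as open whether it has a finite base \cite{San2}.

Our main result is that \emph{no algorithm separates the finite subdirectly irreducible atomistic lattices that embed into some $\R(D,\{1,2,3\})$ with $D$ finite from those that lie outside the variety generated by all relational lattices}. This contains the main theorem of \cite{San1} and strengthens both of its sides. Three attributes are optimal: we determine, \emph{for every class of relational lattices}, whether embeddability into that class is decidable. We also deduce that \emph{the equational theory of relational lattices has no finite base}.

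The proof does not use \cite{HH1}. It gives a new proof of that theorem and, more strongly, shows that \emph{the finitely representable finite relation algebras are recursively inseparable from the non-representable ones}. The decidability of finite representability is posed as a problem in \cite{HH2}. The closest results known to us are those of Hirsch and Jackson \cite{HJ}, who proved finite representability undecidable for several weaker signatures, and of Grohe \cite{Gro}, who proved that the size of the smallest finite model of a complete three-variable theory is not recursively bounded in its number of types.

As to the method, we encode a group action as a family of bijections along the edges of a two-dimensional complex. Three variables suffice to check the relation carried by each triangle. In the structure that we build, they do not suffice to compose bijections along a long path, so the number of types does not depend on the size of the action. Hiding a global twist behind local symmetry is an idea familiar from \cite{CFI}, and the use of a point that selects a hidden structure appears in \cite{HH1}. The lattice of a frame comes from \cite{San1} and the frame of triangles from \cite{HHK}. Other debts are indicated where they occur.

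\smallskip

Section~\ref{sec:frames} fixes notions on frames, lattices and complexes, and Section~\ref{sec:rel} treats relational lattices. Section~\ref{sec:overview} states the results and derives them from two reductions. The first reduction, from machines to complexes, is carried out in Section~\ref{sec:machines}. The second is defined in Section~\ref{sec:frame}, where we also construct the finite embeddings. Its converse direction occupies Sections~\ref{sec:equations} and~\ref{sec:converse}.

\section{Frames, lattices and complexes}
\label{sec:frames}

\noindent\textbf{Frames.}
Put $\three=\{1,2,3\}$. In this paper a \emph{frame} $F$ is a nonempty set $W$ with three equivalence relations $\sim_k$, $k\in\three$. For $\alpha\subseteq\three$ and $Y\subseteq W$, let $\cl_\alpha Y$ be the least superset of $Y$ closed under $\sim_k$ for all $k\in\alpha$. The frame is \emph{connected} if $\cl_\three\{w\}=W$ for all $w$, and \emph{full} if no $\sim_k$ is the equality relation.

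A \emph{$p$-morphism} is a map between frames that sends each $\sim_k$-class onto a $\sim_k$-class. A $p$-morphism to a connected frame is surjective. A \emph{cube} is a frame $X_1\times X_2\times X_3$ in which $f\sim_k g$ means that $f$ and $g$ agree outside the coordinate $k$.

\medskip
\noindent\textbf{Lattices.}
The lattice $\LL(F)$ consists of the pairs $(\alpha,Y)$ with $\alpha\subseteq\three$ and $Y=\cl_\alpha Y\subseteq W$. Its operations are
\begin{equation}\label{eq:ops}
\begin{aligned}
(\alpha,Y)\wedge(\beta,Z)&=(\alpha\cap\beta,\;Y\cap Z),\\
(\alpha,Y)\vee(\beta,Z)&=(\alpha\cup\beta,\;\cl_{\alpha\cup\beta}(Y\cup Z)).
\end{aligned}
\end{equation}
We write $k$ for the atom $(\{k\},\emptyset)$ and $w$ for the atom $(\emptyset,\{w\})$. Every element is a join of such atoms, so $\LL(F)$ is atomistic. The next lemma is from \cite{San1}.

\begin{lemma}\label{lem:LF}
If $F$ is connected and full, then $\LL(F)$ is subdirectly irreducible. If $\psi:F'\to F$ is a surjective $p$-morphism, then $(\alpha,Y)\mapsto(\alpha,\psi^{-1}Y)$ embeds $\LL(F)$ into $\LL(F')$.
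\end{lemma}
\begin{proof}
A nontrivial congruence $\equiv$ identifies some $u<v$. Meeting with an atom that is below $v$ but not below $u$, we see that some atom is congruent to $\bot$. Recall that $w\le k\vee w'$ when $w\sim_k w'$. If $k\equiv\bot$, choose distinct $w\sim_k w'$; then $w\equiv w\wedge w'=\bot$. If $w'\equiv\bot$ and $w\sim_k w'$, then $w\equiv w\wedge k=\bot$. By connectedness, every nontrivial congruence identifies every $w\in W$ with $\bot$.

The second statement holds because $\psi^{-1}$ is injective and commutes with unions, intersections and each $\cl_\alpha$.
\end{proof}

\medskip
\noindent\textbf{Signed complexes.}
A \emph{signed set} is a nonempty set with a fixed-point-free involution $x\mapsto -x$. A map between signed sets is \emph{signed} if it commutes with the involutions. For $x,y$ in a signed set, let $\br{x,y}$ be $1$ if $y=x$, $-1$ if $y=-x$, and $0$ otherwise.

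A \emph{signed complex} is a finite nonempty simplicial complex $K$, whose simplices have one, two or three vertices, with a sign $\kappa(s)\in\{\pm1\}$ on each triangle $s$.

\begin{definition}
A \emph{connection} $\sigma$ on $K$ consists of a signed set $V_i$ for each vertex $i$, called a \emph{fibre}, and of a signed bijection $\sigma_{ij}:V_i\to V_j$ for all $i,j$ in a common simplex. We require that $\sigma_{ii}=\id$, that $\sigma_{ji}=\sigma_{ij}^{-1}$, and that
\[
\sigma_{ki}\,\sigma_{jk}\,\sigma_{ij}=\kappa(s)\,\id
\qquad\text{for each triangle } s=\{i,j,k\}.
\]
The connection is \emph{finite} if its fibres are finite.
\end{definition}

\section{The relational lattices $\R(D,A)$}
\label{sec:rel}

Let $A$ be a set and $D$ a nonempty set. For \emph{rows} $f,g\in D^A$, put $\delta(f,g)=\{a\in A\mid f(a)\ne g(a)\}$. For $\alpha\subseteq A$ and $T\subseteq D^A$, let $\cl_\alpha T$ be the set of rows $f$ such that $\delta(f,g)\subseteq\alpha$ for some $g\in T$.

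Following \cite{LMH}, we present $\R(D,A)$ as the set of pairs $(\alpha,T)$ with $T=\cl_\alpha T$, with the operations~\eqref{eq:ops}. The pair $(\alpha,T)$ stands for the table whose header is $A\setminus\alpha$ and whose rows are the restrictions of the members of $T$. In particular, $\R(D,\three)$ is the lattice of the cube $D^3$. We denote by $\V$ the variety generated by all the lattices $\R(D,A)$.

\begin{lemma}\label{lem:blocks}
Suppose that $A'$ is partitioned into nonempty blocks $B_a$, $a\in A$, and that $|D'^{B_a}|\ge|D|$ for all $a$. Then $\R(D,A)$ embeds into $\R(D',A')$.
\end{lemma}
\begin{proof}
Choose surjections $D'^{B_a}\to D$ and let $p:D'^{A'}\to D^A$ be their product. Put $B_\alpha=\bigcup_{a\in\alpha}B_a$. Then $p^{-1}\cl_\alpha T=\cl_{B_\alpha}p^{-1}T$, so $(\alpha,T)\mapsto(B_\alpha,p^{-1}T)$ is an embedding.
\end{proof}

The next lemma adapts the classical small model argument for two-variable logic.

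\begin{lemma}\label{lem:two}
Let $|A|\le2$, let $P\subseteq\R(D,A)$ be finite, and put $N=2^{|P|}$. There are a set $D'$ with $|D'|\le N2^N$ and an injection $P\to\R(D',A)$ that preserves all the relations $p\wedge q=r$ and $p\vee q=r$ holding among $p,q,r\in P$.
\end{lemma}
\begin{proof}
Write $p=(\alpha_p,T_p)$, and colour each $f\in D^A$ by $\{p\in P\mid f\in T_p\}$. The \emph{$\alpha$-view} of $f$ is the pair formed by the colour of $f$ and the set of colours occurring in $\cl_\alpha\{f\}$. Whether $T_p$ is $\alpha_p$-closed, and whether $p=q$, $p\wedge q=r$ or $p\vee q=r$, depends only on the sets $\alpha_p$ and on which $\alpha$-views occur. It is thus enough to colour some small $D'^A$ so that the same $\alpha$-views occur, for each $\alpha$.

If $|A|\le1$, keep one row of each colour. If $|A|=2$, regard the colouring as a matrix. Let $\mathcal H$ be the family of the colour sets of its horizontal lines, and $\mathcal G$ that of its vertical lines. For $H\in\mathcal H$ and $G\in\mathcal G$ the set $H\cap G$ is nonempty, so there is a surjection $e_{H,G}:\mathbb Z_N\to H\cap G$. Give the cell $((H,i),(G,j))$ of $(\mathcal H\times\mathbb Z_N)\times(\mathcal G\times\mathbb Z_N)$ the colour $e_{H,G}(i+j)$. The line $(H,i)$ has the colour set $\bigcup_G (H\cap G)=H$, and likewise the line $(G,j)$ has the colour set $G$. So the views are the same as before. Finally, repeat lines to make the matrix square.
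\end{proof}

\section{Overview and statement of the results}
\label{sec:overview}

The key step is the following theorem.

\begin{theorem}\label{thm:reduction}
From a signed complex $K$ one can compute a finite connected full frame $F_K$ with the following properties.
\begin{enumerate}
\item If $K$ has a finite connection, then $\LL(F_K)$ embeds into $\R(D,\three)$ for some finite $D$.
\item If $\LL(F_K)\in\V$, then $K$ has a connection.
\end{enumerate}
\end{theorem}
\begin{proof}[Outline]
The frame is defined in Section~\ref{sec:frame}. Proposition~\ref{prop:realize} turns a finite connection into a $p$-morphism from a finite cube $M^3$ onto $F_K$, so (1) follows from Lemma~\ref{lem:LF}. If $\LL(F_K)\in\V$, then Proposition~\ref{prop:weakcover} provides a weak, set-valued substitute for such a $p$-morphism. Propositions~\ref{prop:weakreal} and~\ref{prop:extract} extract a connection from it.
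\end{proof}

By a \emph{machine} we mean a deterministic one-tape Turing machine, started on the blank tape, with an accepting and a rejecting halting state. The set of machines that accept and the set of machines that reject are recursively inseparable. In Section~\ref{sec:machines} we prove:

\begin{proposition}\label{prop:machines}
From a machine one can compute a signed complex that has a finite connection if the machine accepts, and has no connection if the machine rejects.
\end{proposition}

Together with Lemma~\ref{lem:LF}, these two statements give our main result.

\begin{theorem}\label{thm:main}
From a machine one can compute a finite subdirectly irreducible atomistic lattice $L$ such that:
\begin{enumerate}
\item if the machine accepts, then $L$ embeds into $\R(D,\three)$ for some finite $D$;
\item if the machine rejects, then $L$ violates an equation that holds in all relational lattices.
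\end{enumerate}
Hence the lattices described in \textup{(1)} and in \textup{(2)} are recursively inseparable.
\end{theorem}

Call a class $\K$ of relational lattices \emph{wide} if there is no finite bound on the cardinals $|D^A|$, for $\R(D,A)\in\K$ with $|A|\ge3$. Examples are the class of all relational lattices, the class of the finite ones, the finite ones with three attributes, and the finite ones with two values.

\begin{theorem}\label{thm:dichotomy}
For a class $\K$ of relational lattices, the following are equivalent.
\begin{enumerate}
\item $\K$ is not wide.
\item It is decidable whether a finite lattice embeds into a member of $\K$.
\item It is decidable whether a finite subdirectly irreducible atomistic lattice embeds into a member of $\K$.
\item The quasiequational theory of $\K$ is decidable.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (2) implies (3). To see that (4) implies (3), we argue as in \cite{San1}. Let the least nontrivial congruence of a finite lattice $L$ identify $a\neq b$. The quasiequation whose premises are the operation tables of $L$ and whose conclusion is $x_a=x_b$ fails in a lattice exactly when $L$ embeds into it.

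Suppose that $\K$ is wide, and let $D$ be finite. Choose $\R(D',A')\in\K$ with $|A'|\ge3$ and $|D'^{A'}|\ge|D|^5$. Split $A'$ into three blocks, all infinite if $A'$ is infinite, and each containing at least a fifth of $A'$ otherwise. By Lemma~\ref{lem:blocks}, $\R(D,\three)$ embeds into $\R(D',A')$. So the lattices that embed into a member of $\K$ separate the two sets of Theorem~\ref{thm:main}, and (3) fails.

Suppose that $\K$ is not wide. For (2) and (4) it suffices to decide whether a finite system of conditions $x\wedge y=z$, $x\vee y=z$, $x\ne y$ has a solution in a member of $\K$. Up to isomorphism, $\K$ consists of finitely many finite lattices and of members of three families: the powerset lattices (the case $|D^A|=1$), the lattices with $|A|=1$, and those with $|A|=2$.

Each family is a chain under embeddability. So the part of $\K$ in a given family either consists of finitely many finite lattices, or contains a copy of each finite lattice of that family as a sublattice. In the latter case it is enough to inspect one finite lattice of computable size. For $|A|\in\{1,2\}$ this is Lemma~\ref{lem:two}. For powersets it holds because $n$ elements generate a distributive lattice with at most $2^{2^n}$ elements.
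\end{proof}

The quasiequations that fail in some finite relational lattice are recursively enumerable. By Theorem~\ref{thm:dichotomy}, therefore, \emph{those valid in all finite relational lattices are not}.

\begin{theorem}\label{thm:base}
Let $\K$ be wide. It is undecidable whether a finite lattice belongs to the variety generated by $\K$, and this variety has no finite base. In particular, the equational theory of relational lattices has no finite base.
\end{theorem}
\begin{proof}
The variety is contained in $\V$ and, as we have just seen, contains $\R(D,\three)$ for each finite $D$. So it separates the two sets of Theorem~\ref{thm:main}. A finite base would make membership of finite lattices decidable.
\end{proof}

The embeddings in Theorem~\ref{thm:main}(1) preserve the element $(\three,\emptyset)$. Hence the equational theory of relational lattices with the header constant of \cite{LMH} has no finite base either. Our last result is proved at the end of Section~\ref{sec:converse}.

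\begin{theorem}\label{thm:RA}
Among finite simple relation algebras, those with a representation on a finite set are recursively inseparable from those with no representation.
\end{theorem}

\section{From machines to signed complexes}
\label{sec:machines}

We prove Proposition~\ref{prop:machines} in three steps. The first is a form of the theorem of Gurevich and Lewis \cite{Gur,GL}; we include the short argument.

\begin{lemma}\label{lem:semigroup}
From a machine one can compute a finite semigroup presentation $S=\langle\Sigma\mid u_1=v_1,\dots,u_n=v_n\rangle$ and words $u_0,v_0\in\Sigma^+$ such that $u_0=v_0$ in $S$ if the machine rejects, and $u_0\ne v_0$ in a finite quotient of $S$ if it accepts.
\end{lemma}
\begin{proof}
Write configurations as words ${\vdash}uqv{\dashv}$, where $q$ is a state and $u,v$ are tape words, and let $\square$ be the blank. A right move gives a rule $qa\to a'q'$. A left move gives the rules $bqa\to q'ba'$, for tape letters $b$, and ${\vdash}qa\to{\vdash}q'\square a'$. Add $q{\dashv}\to q\square{\dashv}$ for each non-halting $q$. No rule shortens a word, and each configuration has at most one successor.

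The relations of $S$ are these rules, the equations making a new letter $0$ a zero, and $q_{\rm reject}=0$. Let $u_0$ be the initial configuration and $v_0=0$. If the machine rejects, then $u_0=0$ in $S$.

Suppose that it accepts, with final configuration $c$. The set $Z$ of configurations leading to $c$ is finite and contains $u_0$. None of its words contains $0$ or $q_{\rm reject}$. By determinism, $Z$ is closed under the relations, applied in either direction. So the words that are not factors of a word in $Z$ form an ideal of $S$, which contains $0$ but not $u_0$. The Rees quotient by this ideal is finite.
\end{proof}

A \emph{signed presentation} is a finite set of generators with finitely many relations $u=\varepsilon$, where $u$ is a nonempty group word and $\varepsilon=\pm1$. A \emph{solution} interprets the generators as signed permutations of a signed set, so that each $u$ evaluates to $\varepsilon\,\id$. We write $[a,b]=aba^{-1}b^{-1}$.

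The next proof combines the finite presentability of Steinberg groups, due to Krsti\'c and McCool \cite{KM}, with Slofstra's device of conjugating an involution to its negative \cite{Slo}.

\begin{lemma}\label{lem:group}
From $S,u_0,v_0$ one can compute a signed presentation that has no solution if $u_0=v_0$ in $S$, and has a finite solution if $u_0\ne v_0$ in a finite quotient of $S$.
\end{lemma}
\begin{proof}
Let $N_0\ge2$ bound the lengths of all the $u_h$ and $v_h$. The generators are $t$ and $x_{ij}(m)$, for distinct $i,j\in\{1,\dots,5\}$ and $m\in\Sigma^+$ with $|m|\le N_0$. Put $w=x_{12}(u_0)x_{12}(v_0)^{-1}$. The relations are
\begin{align*}
&\text{(A)}&[x_{ij}(m),x_{jk}(m')]&=x_{ik}(mm') &&(i,j,k\text{ distinct},\ |mm'|\le N_0),\\
&\text{(B)}&[x_{ij}(m),x_{kl}(m')]&=1 &&(j\ne k,\ i\ne l,\ m,m'\in\Sigma),\\
&\text{(C)}&x_{ij}(u_h)&=x_{ij}(v_h) &&(1\le h\le n),\\
&\text{(D)}&[t,w]&=-1.
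\end{align*}

We claim that, in any solution, $x_{ij}(m)$ can be defined for all $m\in\Sigma^+$ so that (A) holds without a length bound. Suppose that this has been done up to length $N\ge N_0$.

First, (B) holds for all $m,m'$ of length at most $N$, by induction on $|m|+|m'|$. Indeed, if $m=m_1m_2$ with nonempty factors, choose $p\notin\{i,j,k,l\}$. Then $x_{ij}(m)=[x_{ip}(m_1),x_{pj}(m_2)]$, and both entries commute with $x_{kl}(m')$. The case $|m'|\ge2$ is symmetric.

Next let $m=m_1m_2m_3$ have length $N+1$, with nonempty factors, and let $i,p,q,k$ be distinct. Put
\[
a=x_{ip}(m_1),\quad b=x_{pq}(m_2),\quad c=x_{qk}(m_3),\quad u=[a,b],\quad v=[b,c],
\]
so that $u=x_{iq}(m_1m_2)$ and $v=x_{pk}(m_2m_3)$. By (B), $a$ commutes with $c$, and $v$ commutes with $u$ and $c$. Hence $ava^{-1}=[ub,c]=uvu^{-1}[u,c]=v[u,c]$, and so $[a,v]=[u,c]$.

Thus the commutator $[x_{ip}(m'),x_{pk}(m'')]$, with $m=m'm''$, is unchanged when both the middle index $p$ and the cut of $m$ are changed. There are three middle indices and at least two cuts, so it is independent of both. We take it as $x_{ik}(m)$, and the claim follows.

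By (A) and (C), $x_{ij}(m)$ depends only on the value of $m$ in $S$. If $u_0=v_0$ in $S$, then $w=\id$, and (D) gives $\id=-\id$, which is impossible.

Now suppose that $u_0\ne v_0$ in a finite quotient $T$ of $S$. Adjoin an identity to $T$ to get $T^1$, and let $H$ be the finite group of invertible $5\times5$ matrices over the ring $\mathbb F_2[T^1]$. The elementary matrices $x_{ij}(m)=I+mE_{ij}$ satisfy (A)--(C), and $w$ has order two. Choose $\eta:H\to\{\pm1\}$ with $\eta(wh)=-\eta(h)$ for all $h$. On the signed set $H\times\{\pm1\}$, let $H$ act by left multiplication on the first coordinate, and put $t(h,\varepsilon)=(h,\eta(h)\varepsilon)$. Then (D) holds too.
\end{proof}

\begin{lemma}\label{lem:complex}
From a signed presentation one can compute a signed complex that has a (finite) connection if and only if the presentation has a (finite) solution.
\end{lemma}
\begin{proof}
We triangulate the presentation complex. Take a vertex $o$ and, for each generator $g$, a cycle $o,g',g'',o$ with two new vertices. A relation $u=\varepsilon$, read from right to left, traces a closed path $o=q_0,q_1,\dots,q_\ell=o$ with $\ell\ge3$. For this relation add new vertices $z$ and $p_j$, $j\in\mathbb Z_\ell$, and the triangles
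\[
\{q_j,q_{j+1},p_j\},\qquad\{q_{j+1},p_j,p_{j+1}\},\qquad\{p_j,p_{j+1},z\}
\]
with their faces. The triangle $\{p_{\ell-1},p_0,z\}$ gets the sign $\varepsilon$, and the others get $+1$.

Given a connection, interpret $g$ as $\sigma_{g''o}\sigma_{g'g''}\sigma_{og'}$. Put $h_j=\sigma_{p_jz}\sigma_{q_jp_j}$. The three triangles above give $h_{j+1}\sigma_{q_jq_{j+1}}=h_j$ for $j<\ell-1$, and $h_0\sigma_{q_{\ell-1}q_0}=\varepsilon h_{\ell-1}$. So $u$ evaluates to $\varepsilon\,\id$ on $V_o$.

Conversely, given a solution on $V$, let all fibres be $V$, and put $\sigma_{og'}=g$ and $\sigma_{g'g''}=\sigma_{g''o}=\id$. For $0\le j<\ell$, put $\sigma_{q_jp_j}=\id$ and $\sigma_{p_jq_{j+1}}=\sigma_{p_jp_{j+1}}=\sigma_{q_jq_{j+1}}$, and let $\sigma_{zp_j}$ be the composite along $q_0,\dots,q_j$. The condition on $\{p_{\ell-1},p_0,z\}$ is the relation $u=\varepsilon$. The conditions on the other triangles hold by definition.
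\end{proof}

\section{The frame of a signed complex}
\label{sec:frame}

Fix a signed complex $K$. Given fibres $(V_i)$, a \emph{section} over a simplex $s$ is a tuple $b\in\prod_{i\in s}V_i$. For sections $b$ over $s$ and $b'$ over $s'$, and for a connection $\sigma$, define
\[
\lambda(b,b')=\bigl(s,s',(\br{b_i,b'_i})_{i\in s\cap s'}\bigr),
\qquad
\pi(\sigma,b)=\bigl(s,(\br{\sigma_{ij}b_i,b_j})_{i,j\in s}\bigr).
\]
We call these the \emph{link} of $b,b'$ and the \emph{pattern} of $b$, and write $\lambda_i$ and $\pi_{ij}$ for their entries.

Let $K(s,s')$ be the subcomplex formed by the faces of $s$ and of $s'$. It has a connection with all fibres equal to $V_\circ=\{\pm1,\dots,\pm6\}$. Indeed, in each of its negative triangles put $-\id$ on one edge that lies in no other triangle, and put $\id$ on all remaining edges.

\begin{lemma}\label{lem:local}
Let $\sigma$ and $\tau$ be connections on $K(s,s')$, the fibres of $\tau$ having at least $12$ elements. Let $b,b'$ be sections of $\sigma$ over $s,s'$.
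\begin{enumerate}
\item Some section $c$ of $\tau$ has $\pi(\tau,c)=\pi(\sigma,b)$.
\item For every such $c$, some section $c'$ of $\tau$ has $\pi(\tau,c')=\pi(\sigma,b')$ and $\lambda(c,c')=\lambda(b,b')$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $s\cap s'=\emptyset$, then (2) is an instance of (1). So we may fix a vertex $o\in s$ which, for (2), also lies in $s'$. Transport all coordinates to the fibre over $o$, writing $\bar b_i=\sigma_{io}b_i$, and similarly for $b'$. Then
\[
\br{b_i,b'_i}=\br{\bar b_i,\bar b'_i},\qquad
\br{\sigma_{ij}b_i,b_j}=\epsilon_{ij}\br{\bar b_i,\bar b_j},
\]
where $\epsilon_{ij}=\kappa(\{o,i,j\})$ if $o,i,j$ are distinct, and $\epsilon_{ij}=1$ otherwise. The same formulas hold for $b'$, and for $\tau$ with the same signs.

It thus suffices to copy at most six elements into the fibre of $\tau$ over $o$, preserving brackets, when some of them have already been copied. We do this one element at a time. If the element is $\pm$ an earlier one, its image is forced. Otherwise we choose an image outside the at most five pairs $\{x,-x\}$ already used.
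\end{proof}

Let $P$ be the set of all triples $(\pi(\sigma,b),\pi(\sigma,b'),\lambda(b,b'))$, where $b,b'$ are sections over any simplices $s,s'$ and $\sigma$ is a connection on $K(s,s')$ with fibres $V_\circ$. This finite set is computable from $K$, whether or not $K$ has a connection.

The \emph{sorts} are the simplices of $K$ and one further symbol $*$. The \emph{colours}, each of which has a pair of sorts and a converse, are as follows.
\begin{itemize}
\item Two self-converse colours $\mathsf{eq}$ and $\mathsf{neq}$ have sorts $(*,*)$.
\item Each pattern over $s$ occurring in $P$ is a colour of sorts $(*,s)$. It has a formal converse of sorts $(s,*)$.
\item Each link $(s,s',d)$, with $d\in\{0,\pm1\}^{s\cap s'}$, is a colour of sorts $(s,s')$. Its converse is $(s',s,d)$.
\item One more colour $\mathsf{far}_{s,s'}$ has sorts $(s,s')$. Its converse is $\mathsf{far}_{s',s}$.
\end{itemize}
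The set $\Delta$ of \emph{identity colours} consists of $\mathsf{eq}$ and the links $\lambda(b,b)$. There is one identity colour for each sort.

\begin{definition}
Let $\Theta$ be the set of $3\times3$ matrices $t$ of colours that satisfy the following, for all $i,j,k\in\three$, not necessarily distinct.
\begin{itemize}
\item[(T1)] There are sorts $s_1,s_2,s_3$ such that $t_{ij}$ has sorts $(s_i,s_j)$. Moreover $t_{ii}\in\Delta$, and $t_{ji}$ is the converse of $t_{ij}$.
\item[(T2)] If $t_{ij}\in\Delta$, then $t_{ik}=t_{jk}$.
\item[(T3)] If $t_{ij}$ and $t_{jk}$ are links, then $(t_{ij},t_{jk},t_{ik})=(\lambda(b,b'),\lambda(b',b''),\lambda(b,b''))$ for some sections with fibres $V_\circ$.
\item[(T4)] If $t_{ij},t_{ik}$ are patterns and $t_{jk}$ is a link, then $(t_{ij},t_{ik},t_{jk})\in P$.
\end{itemize}
The frame $F_K$ is $\Theta$, where $t\sim_k t'$ means that $t_{ij}=t'_{ij}$ for all $i,j\ne k$.
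\end{definition}

By (T1), if $\{i,j,k\}=\three$, then $t\sim_k t'$ is equivalent to $t_{ij}=t'_{ij}$. The set $\Theta$ is closed under the \emph{substitutions} $t\mapsto t^f=(t_{f(i)f(j)})$, for $f:\three\to\three$; we name $f$ by its list of values. Each triple in $P$ is $(t_{12},t_{13},t_{23})$ for some $t\in\Theta$. Each colour is $t_{12}$ for some $t\in\Theta$: let the third index duplicate the first.

We have $t\sim_3t^{121}\sim_2t^{111}$ and $t\sim_3t^{122}\sim_1t^{222}$. As any two sorts are joined by a colour, $F_K$ is connected. If $t_{12}=\mathsf{neq}$, then $t^{111}\sim_3t^{112}$ are distinct. Permuting indices, we see that $F_K$ is full.

To build a finite cube over $F_K$, we distribute connections over many copies of the set of sections, by means of the following array.

\begin{lemma}\label{lem:array}
For each finite nonempty set $\mathcal C$ there are a finite set $\Omega$, with $|\Omega|\ge3$, and a symmetric map $a:\Omega^2\to\mathcal C$ such that:
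\begin{enumerate}
\item for each $r$, the map $a(r,\cdot)$ takes every value at least twice;
\item for $r\ne r'$, the map $\omega\mapsto(a(r,\omega),a(r',\omega))$ is onto $\mathcal C^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a finite field $\mathbb F$ and a surjection $\varphi:\mathbb F\to\mathcal C$. Put $\Omega=\mathbb F^4$ and $a(r,\omega)=\varphi(Q(\omega-r))$, where $Q(x)=x_1x_2+x_3x_4$. The vector $x=(0,\xi,1,\nu)$ has $Q(x)=\nu$ for every $\xi$, which gives (1). For (2), let $d=r'-r$. By the symmetries of $Q$ we may assume that $d_1\ne0$. Then $Q(x-d)$ takes all values as $\xi$ varies.
\end{proof}

\begin{proposition}\label{prop:realize}
If $K$ has a finite connection, then there are a finite set $M$ and a colouring $\chi$ of $M^2$ such that $\chi(p,q)\in\Delta$ exactly when $p=q$, and such that $(p_1,p_2,p_3)\mapsto(\chi(p_i,p_j))_{i,j}$ is a $p$-morphism from the cube $M^3$ onto $F_K$.
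\end{proposition}
\begin{proof}
Multiplying the fibres by a six-element set, we may assume that they have at least $12$ elements. Let $B$ be the set of all sections, and let $\mathcal C$ be the finite nonempty set of \emph{all} connections on $K$ with these fibres. We first observe:
\begin{itemize}
\item[$(\dagger)$] If $b,b'\in B$ and $(\pi,\pi',\lambda(b,b'))\in P$, then $\pi=\pi(\sigma,b)$ and $\pi'=\pi(\sigma,b')$ for some $\sigma\in\mathcal C$.
\end{itemize}
Indeed, fix $\tau\in\mathcal C$. By Lemma~\ref{lem:local} there are $c,c'\in B$ with the patterns $\pi,\pi'$ under $\tau$ and with $\lambda(c,c')=\lambda(b,b')$. As the links are equal, there are signed permutations $g_i$ of the fibres that carry $c$ to $b$ and $c'$ to $b'$. Take $\sigma_{ij}=g_j\tau_{ij}g_i^{-1}$. The case $b=b'$ shows that a section can be given any pattern over its simplex.

Take $\Omega$ and $a$ from Lemma~\ref{lem:array}, and let $M$ be the disjoint union of $\Omega$ and $\Omega\times B$. Colour pairs from $\Omega$ by $\mathsf{eq}$ or $\mathsf{neq}$, according to equality. For $b$ over $s$ and $b'$ over $s'$, put
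\[
\chi(r,(\omega,b))=\pi(a(r,\omega),b),\qquad
\chi((\omega,b),(\omega',b'))=
\begin{cases}\lambda(b,b')&\text{if }\omega=\omega',\\ \mathsf{far}_{s,s'}&\text{otherwise,}\end{cases}
\]
and let $\chi((\omega,b),r)$ be the converse of $\chi(r,(\omega,b))$. The matrix of every triple of points lies in $\Theta$. Here (T1) and (T2) are clear, (T3) holds because three elements of a fibre can be copied into $V_\circ$, and (T4) follows from Lemma~\ref{lem:local}.

Since $\Theta$ is closed under permutations of the indices, it remains to prove the following. Given $p,q\in M$ and $t\in\Theta$ with $t_{12}=\chi(p,q)$, some $z$ has $\chi(p,z)=t_{13}$ and $\chi(q,z)=t_{23}$. If $t_{13}$ or $t_{23}$ is in $\Delta$, then $z=p$ or $z=q$ works, by (T2). We assume otherwise, and list the cases up to exchanging $p$ and $q$.

\smallskip
\emph{The third sort of $t$ is $*$.} We look for $z\in\Omega$.
\begin{itemize}
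\item If $p,q\in\Omega$, take any $z\notin\{p,q\}$.
\item If $p\in\Omega$ and $q=(\omega,b)$, choose $\sigma$ giving $b$ the pattern $t_{32}$. Take $z\ne p$ with $a(z,\omega)=\sigma$.
\item If $p=(\omega,b)$ and $q=(\omega',b')$ with $\omega\ne\omega'$, choose $\sigma$ giving $b$ the pattern $t_{31}$ and $\sigma'$ giving $b'$ the pattern $t_{32}$. Take $z$ with $a(z,\omega)=\sigma$ and $a(z,\omega')=\sigma'$.
\item If $p=(\omega,b)$ and $q=(\omega,b')$, then (T4) and $(\dagger)$ provide one $\sigma$ giving both patterns. Take $z$ with $a(z,\omega)=\sigma$.
\end{itemize}

\emph{The third sort of $t$ is a simplex.} We look for $z=(\omega'',b'')$ with $b''$ over that simplex.
\begin{itemize}
\item If $p,q\in\Omega$, fix any $b''$ and choose $\sigma,\sigma'$ giving it the patterns $t_{13},t_{23}$. When $p=q$ these patterns coincide, and we choose $\sigma=\sigma'$. Take $\omega''$ with $a(p,\omega'')=\sigma$ and $a(q,\omega'')=\sigma'$.
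\item Let $p\in\Omega$ and $q=(\omega,b)$. If $t_{23}$ is a link, take $\omega''=\omega$; then (T4) and Lemma~\ref{lem:local}(2), with $\tau=a(p,\omega)$, provide $b''$. Otherwise fix any $b''$, choose $\sigma$ giving it the pattern $t_{13}$, and take $\omega''\ne\omega$ with $a(p,\omega'')=\sigma$.
\item Let $p=(\omega,b)$ and $q=(\omega',b')$. If $t_{13}$ and $t_{23}$ are links, then $\omega=\omega'$ by (T3). Take $\omega''=\omega$ and choose $b''$ coordinate by coordinate, which (T3) permits. If only $t_{13}$ is a link, then $\omega\ne\omega'$ by (T3). Take $\omega''=\omega$ and any $b''$ with $\lambda(b,b'')=t_{13}$. If neither is a link, take $\omega''\notin\{\omega,\omega'\}$ and any $b''$.
\end{itemize}
So the map is a $p$-morphism. It is onto because $F_K$ is connected.
\end{proof}

\section{From equations to weak covers}
\label{sec:equations}

In this section $F$ is any finite connected frame with at least two elements. An embedding of $\LL(F)$ into a relational lattice yields a $p$-morphism from a cube \cite{San1}. We show that mere membership in $\V$ yields the following weaker structure.

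\begin{definition}
A \emph{weak cover} of $F$ is a cube $U=X_1\times X_2\times X_3$, with a nonempty set $Y(f)\subseteq W$ for each $f\in U$ and with a set of \emph{good} points, such that:
\begin{itemize}
\item[(C1)] if $f\sim_k g$, then $\cl_{\{k\}}Y(f)=\cl_{\{k\}}Y(g)$;
\item[(C2)] $Y(f)$ is a singleton when $f$ is good, and each element of each $X_k$ is the $k$-th coordinate of a good point;
\item[(C3)] if $f$ is good, $Y(f)=\{w\}$ and $w\sim_k w'$, then $Y(g)=\{w'\}$ for some good $g\sim_k f$.
\end{itemize}
\end{definition}

Consider lattice terms in the variables $a_1,a_2,a_3$ and $x_w$, $w\in W$. Let $h(\tau)$ be the value of the term $\tau$ in $\LL(F)$ under $a_k\mapsto k$ and $x_w\mapsto w$, and let $\alpha(\tau)$ be its first component. A \emph{marked cube} is a cube $U$ with arbitrary subsets $S_w$, $w\in W$. Evaluating $\tau$ in $\LL(U)$ under $a_k\mapsto k$ and $x_w\mapsto(\emptyset,S_w)$ gives a pair $(\alpha(\tau),\ev\tau)$. Fix $w_0\in W$.

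\begin{lemma}\label{lem:marked}
Suppose that $\LL(F)\in\V$. If $h(\tau)\ge w_0$ and $h(\zeta)=\bot$, then $\ev\tau\not\subseteq\ev\zeta$ in some marked cube.
\end{lemma}
\begin{proof}
Let $z$ be the join of all meets of two distinct variables. For each $w$ choose $k(w)$ and $w'\ne w$ with $w\sim_{k(w)}w'$. For a term $\rho$, let $\rho^*$ be obtained by the substitution
\[
a_k^*=a_k\vee z,\qquad x_w^*=\bigl(x_w\wedge(a_{k(w)}\vee x_{w'})\bigr)\vee z .
\]
Since $h(z)=\bot$, we have $h(\rho^*)=h(\rho)$. Put $a=a_1\vee a_2\vee a_3$. The inclusion
\begin{equation}\label{eq:incl}
\tau^*\le\zeta^*\vee a^*
\end{equation}
fails in $\LL(F)$, because its right side evaluates to $(\three,\emptyset)$. So it fails in some $\R(D,A)$ under some valuation. Write $(\beta(\rho),T(\rho))$ for the value of $\rho$ there.

The map $\beta$ sends meets to intersections and joins to unions. Put $B_0=\beta(z)$ and $B_k=\beta(a_k)\setminus B_0$. By the choice of $z$, the sets $B_0,\dots,B_3$ are pairwise disjoint, and $\beta(x_w^*)=B_0$. By induction,
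\[
\beta(\rho^*)=B_0\cup\bigcup_{k\in\alpha(\rho)}B_k .
\]
In particular $\beta(\tau^*)\subseteq\beta(a^*)$. The failure of~\eqref{eq:incl} therefore gives a row $f\in T(\tau^*)$ that lies in neither $T(\zeta^*)$ nor $T(a^*)$.

Let $U$ be the set of rows $g$ with $\delta(f,g)\subseteq B_1\cup B_2\cup B_3$. We regard it as the cube $D^{B_1}\times D^{B_2}\times D^{B_3}$, marked by $S_w=T(x_w^*)\cap U$. As $T(a^*)$ is closed under changes in $B_1\cup B_2\cup B_3$ and misses $f$, it misses $U$.

We claim that $\ev\rho=T(\rho^*)\cap U$ for all $\rho$. For $a_k$ both sides are empty, and the cases of $x_w$ and of meets are immediate. For a join $\rho=\rho_1\vee\rho_2$, a row $g\in U$ lies in $T(\rho^*)$ exactly when $\delta(g,g')\subseteq\beta(\rho^*)$ for some $g'\in T(\rho_1^*)\cup T(\rho_2^*)$. This union is closed under changes in $B_0$, so we may take $g'$ to agree with $g$ on $B_0$. Then $g'\in U$, and the condition says that $g\in\cl_{\alpha(\rho)}(\ev{\rho_1}\cup\ev{\rho_2})$. The claim follows, and so $f\in\ev\tau\setminus\ev\zeta$.
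\end{proof}

\begin{proposition}\label{prop:weakcover}
If $\LL(F)\in\V$, then $F$ has a weak cover.
\end{proposition}
\begin{proof}
Marked cubes are the structures of a three-sorted first-order language with ternary predicates $S_w$, and each $\ev\tau$ is defined by a formula. The set $\Phi_w=\{\tau\mid h(\tau)\ge w\}$ is closed under meets, and $I=\{\zeta\mid h(\zeta)=\bot\}$ is closed under joins. By Lemma~\ref{lem:marked} and compactness, some $\aleph_0$-saturated marked cube has a point $f_0$ that lies in $\ev\tau$ for all $\tau\in\Phi_{w_0}$ and in no $\ev\zeta$ with $\zeta\in I$.

As $f_0\in S_{w_0}$, every point lies in $\ev{a_1\vee a_2\vee a_3\vee x_{w_0}}$. So for each point $f$ the set $\{h(\tau)\mid f\in\ev\tau\}$ is nonempty, finite and closed under meets. Let $\mu(f)$ be its least element; this map plays the role of the left adjoint in \cite{San1}. If $f\in\ev\tau$ and $g\sim_k f$, then $g\in\ev{a_k\vee\tau}$. Therefore
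\begin{equation}\label{eq:mu}
g\sim_k f\quad\text{implies}\quad\mu(g)\le k\vee\mu(f).
\end{equation}

Call $f$ \emph{good} if $\mu(f)=w$ for some $w\in W$ and $f\in\ev\tau$ for all $\tau\in\Phi_w$. The point $f_0$ is good, since $\bot\ne\mu(f_0)\le w_0$.

Let $f$ be good with $\mu(f)=w$, and let $w\sim_k w'$. Given finitely many terms in $\Phi_{w'}$, let $\tau$ be their meet with $x_{w'}$. Then $h(\tau)=w'$, so $a_k\vee\tau\in\Phi_w$ and $f\in\ev{a_k\vee\tau}=\cl_{\{k\}}\ev\tau$. By saturation, some $g\sim_k f$ lies in $\ev\tau$ for all $\tau\in\Phi_{w'}$. Then $\mu(g)\le w'$. Also $\mu(g)\ne\bot$, because $w\le k\vee\mu(g)$ by~\eqref{eq:mu}. So $g$ is good and $\mu(g)=w'$.

Let $X_k$ be the set of $k$-th coordinates of good points. For $f\in X_1\times X_2\times X_3$, write $\mu(f)=(\alpha,Y(f))$. For each $k$, the point $f$ is reached from a good point by changing only the two coordinates other than $k$, so $k\notin\alpha$ by~\eqref{eq:mu}. Thus $\alpha=\emptyset$. Moreover $w_0\le1\vee2\vee3\vee\mu(f)$, so $Y(f)\ne\emptyset$. Now (C1) follows from~\eqref{eq:mu}, (C2) holds by construction, and (C3) was proved above.
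\end{proof}

\section{From weak covers to connections}
\label{sec:converse}

We return to the frame $F_K$. We first identify the three factors of a weak cover by means of the identity colours, as is done in \cite{HHK} for $p$-morphisms.

\begin{definition}
A \emph{weak realization} of $\Theta$ is a set $M$, with a nonempty set $\chi(x,y)$ of colours for all $x,y\in M$ and with a set of \emph{good} pairs, such that:
\begin{itemize}
\item[(N1)] $\chi(x,x)\subseteq\Delta$, and for all $x,y,z$ and $c\in\chi(x,y)$ there is $t\in\Theta$ with $t_{12}=c$, $t_{13}\in\chi(x,z)$ and $t_{23}\in\chi(y,z)$;
\item[(N2)] each good pair has a single colour, and each colour is that of a good pair;
\item[(N3)] if $t\in\Theta$ and $(x,y)$ is good of colour $t_{12}$, then for some $z$ the pairs $(x,z)$ and $(y,z)$ are good, of colours $t_{13}$ and $t_{23}$.
\end{itemize}
\end{definition}

Taking $z=x$ in (N1) and using (T2), we see that $\chi(y,x)$ consists of the converses of the colours in $\chi(x,y)$.

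\begin{proposition}\label{prop:weakreal}
If $F_K$ has a weak cover, then $\Theta$ has a weak realization.
\end{proposition}
\begin{proof}
Let $M$ be the disjoint union of the factors $X_k$. For $i\ne j$, $x\in X_i$ and $y\in X_j$, put $Y_{ij}(x,y)=\{t_{ij}\mid t\in Y(f)\}$, where $f_i=x$ and $f_j=y$. By (C1), this does not depend on the third coordinate of $f$. If $Y_{ij}(x,y)\subseteq\Delta$ and $k$ is the third index, then (T1) and (T2) give
\begin{equation}\label{eq:copy}
Y_{ik}(x,z)=Y_{jk}(y,z),\qquad Y_{ki}(z,x)=Y_{kj}(z,y)\qquad(z\in X_k).
\end{equation}

Let $x\in X_i$ and $j\ne i$. Choose a good $f$ with $f_i=x$, say $Y(f)=\{t\}$. Substituting $i$ for $j$ in $t$ gives $t'\sim_j t$ with $t'_{ij}\in\Delta$. So (C3) provides $x^j\in X_j$ with $Y_{ij}(x,x^j)\subseteq\Delta$. Put also $x^i=x$.

By~\eqref{eq:copy}, $Y_{jk}(x^j,x^k)\subseteq\Delta$ for all $j\ne k$. By~\eqref{eq:copy} again, for $x,y\in M$ the set $Y_{ij}(x^i,y^j)$ is unchanged when $i$ or $j$ is replaced by the third index. It is thus independent of the pair $i\ne j$, and we call it $\chi(x,y)$. The good pairs are the pairs $(f_i,f_j)$ with $f$ good and $i\ne j$.

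We have $\chi(x,x)\subseteq\Delta$, and the rest of (N1) is witnessed by the matrices in $Y(x^1,y^2,z^3)$. By (C3) and connectedness, each $t\in\Theta$ labels a good point, which gives (N2). For (N3), let $(x,y)=(f_i,f_j)$ with $f$ good. Rename the indices $1,2,3$ of $t$ as $i,j,k$, and apply (C3) to $f$ in the direction $k$.
\end{proof}

\begin{proposition}\label{prop:extract}
If $\Theta$ has a weak realization, then $K$ has a connection.
\end{proposition}
\begin{proof}
Fix a good pair $(r,e)$ whose colour is a pattern. Let $E$ be the set of $x\in M$ such that $\chi(e,x)$ contains only links and $(r,x)$ is good, with a pattern as its colour. Call this pattern $\pi^x$, and its simplex $s^x$. By (N1) and (T1), $e\in E$. We need two facts.
\begin{itemize}
\item[(E1)] If $x,y\in E$, then each $\lambda\in\chi(x,y)$ is a link, and $(\pi^x,\pi^y,\lambda)\in P$.
\item[(E2)] If $x\in E$, $s$ is a simplex and $i\in s$, then some $y\in E$ has $s^y=s$ and no zero entry in $\pi^y$. If $i\in s^x$, we may also require that $\chi(x,y)=\{\lambda\}$ with $\lambda_i=1$.
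\end{itemize}
For (E1), apply (N1) with $z=e$ and (T3), and then with $z=r$ and (T4).

For (E2), take a connection $\sigma$ on $K(s^x,s)$ with fibres $V_\circ$. By Lemma~\ref{lem:local}, some section $b$ has the pattern $\pi^x$. Choose $b'_i\in V_\circ$, equal to $b_i$ if $i\in s^x$, and put $b'_j=\sigma_{ij}b'_i$ for $j\in s$. The pattern of $b'$ has no zero entry, and $(\pi^x,\pi(\sigma,b'),\lambda(b,b'))\in P$. Applying (N3) to $(r,x)$ gives $y$ with the required colours. Finally $y\in E$, by (N1) for $(e,y)$ with $z=x$, and (T3).

\smallskip
\emph{The fibres.} For a vertex $i$, consider the pairs $(\varepsilon,x)$ with $\varepsilon=\pm1$, $x\in E$ and $i\in s^x$. By (E2) there is at least one. Declare $(\varepsilon,x)$ equivalent to $(\varepsilon',y)$ if $\lambda_i=\varepsilon\varepsilon'$ for \emph{every} $\lambda\in\chi(x,y)$. This relation is reflexive because $\chi(x,x)\subseteq\Delta$. It is symmetric by taking converses, and transitive by (N1) and (T3).

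Let $V_i$ be the quotient, and write $\varepsilon x_i$ for the class of $(\varepsilon,x)$. Changing the sign is a well-defined involution of $V_i$. It has no fixed point, since $\chi(x,x)$ is nonempty and consists of an identity link.

\smallskip
\emph{The bijections.} For $i,j$ in a common simplex, put
\[
\rho_{ij}(\varepsilon x_i)=\varepsilon\,\pi^x_{ij}\,x_j
\qquad\text{whenever } i,j\in s^x\text{ and }\pi^x_{ij}\ne0 .
\]
By (E2), every element of $V_i$ has a representative of this kind. To see that $\rho_{ij}$ is well defined, suppose that $y_i=\varepsilon x_i$ and that $\pi^x_{ij},\pi^y_{ij}\ne0$. Let $\lambda\in\chi(x,y)$. By (E1), the triple $(\pi^x,\pi^y,\lambda)$ comes from a connection $\sigma$ on $K(s^x,s^y)$ and sections $b,b'$ with $b'_i=\varepsilon b_i$. Applying $\sigma_{ij}$ to this equality gives $\pi^y_{ij}b'_j=\varepsilon\,\pi^x_{ij}b_j$. So $\lambda_j=\varepsilon\,\pi^x_{ij}\pi^y_{ij}$ for every $\lambda\in\chi(x,y)$. This means that $\pi^y_{ij}y_j=\varepsilon\,\pi^x_{ij}x_j$, as required.

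The maps $\rho_{ij}$ are signed. Patterns are symmetric and have $1$ on the diagonal, so $\rho_{ii}=\id$ and $\rho_{ji}=\rho_{ij}^{-1}$.

Let $s=\{i,j,k\}$ be a triangle. By (E2), each element of $V_i$ is $\pm y_i$ for some $y$ with $s^y=s$ and no zero entry in $\pi^y$. Since $\pi^y$ comes from a connection on the faces of $s$, we have $\pi^y_{ij}\pi^y_{jk}\pi^y_{ki}=\kappa(s)$. Hence $\rho_{ki}\rho_{jk}\rho_{ij}(y_i)=\kappa(s)y_i$, and $\rho$ is a connection on $K$.
\end{proof}

This completes the proof of Theorem~\ref{thm:reduction}, and so of Theorems~\ref{thm:main}, \ref{thm:dichotomy} and~\ref{thm:base}. We end with the application to relation algebras, for whose basic theory we refer to \cite{HH2}.

\begin{proof}[Proof of Theorem~\ref{thm:RA}]
Given a machine, compute $K$ as in Proposition~\ref{prop:machines}. Let $\mathfrak A$ be the Boolean algebra of all sets of colours, with identity $\Delta$, with elementwise converse, and with the composition
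\[
X\,;Z=\{t_{13}\mid t\in\Theta,\ t_{12}\in X,\ t_{23}\in Z\}.
\]
It is decidable whether $\mathfrak A$ is a simple relation algebra. Output $\mathfrak A$ if it is, and a fixed non-representable finite simple relation algebra otherwise.

If the machine accepts, take $\chi$ from Proposition~\ref{prop:realize}. Then $X\mapsto\chi^{-1}(X)$ is an isomorphism from $\mathfrak A$ to an algebra of relations with unit $M^2$, where $M$ is finite. So $\mathfrak A$ is a simple relation algebra, and the output is finitely representable.

If the output is representable, then it is $\mathfrak A$. Being simple, it has a representation with unit $M^2$ for some set $M$. Let $\chi(x,y)$ be the atom whose image contains $(x,y)$, and declare all pairs good. This is a weak realization of $\Theta$. By Proposition~\ref{prop:extract}, $K$ has a connection, so the machine does not reject.
\end{proof}

\end{document}
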